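\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\scc}{\beta}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\RK}{\mathrm{RK}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\Comf}{\mathrm{C}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title{On universality of $(\scc\omega,\le_\RK)$ for partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it MSC~2020}: Primary 54D80, 03E05; Secondary 54D35, 06A06, 06E10}

\begin{abstract}
Poliakov and Saveliev embedded the lattices of finite subsets of $2^{\mf c}$ and of countable subsets of $\omega_1$ in the Rudin--Keisler order, in $\ZFC$, and Saveliev conjectured that the only obstacles to embedding a partial order there are the two evident bounds on cardinality. We prove this conjecture. In $\ZFC$, a partially ordered set is embeddable in the Rudin--Keisler order on ultrafilters over $\omega$ if and only if it has at most $2^{\mf c}$ elements and each of them has at most $\mf c$ predecessors. A single map serves as an embedding for all relations between the Rudin--Blass and Comfort orders, and its range can be placed above any given ultrafilter.
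\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

There are $2^{\mf c}$ ultrafilters over $\omega$, where $\mf c=2^{\aleph_0}$, and there are $\mf c$ maps of $\omega$ into itself. Hence a partially ordered set that embeds in the Rudin--Keisler preorder $\le_\RK$ on $\scc\omega$ has cardinality $\le2^{\mf c}$ and \emph{local cardinality} $\le\mf c$; the latter means that each of its elements has at most $\mf c$ predecessors. This paper is concerned with the converse. We begin with a short account of the earlier work; a much fuller one is given in~\cite{PS}.

In $\ZFC$, Kunen~\cite{Kunen 1972} constructed $\le_\RK$-incomparable ultrafilters, and Shelah and M.\,E.~Rudin~\cite{Shelah Rudin} obtained an antichain of cardinality $2^{\mf c}$. Kunen~\cite{Kunen 1978} also proved that weak $P$-points exist, and Simon~\cite{Simon} found an antichain of cardinality $2^{\mf c}$ consisting of such points. As for chains, any $\mf c$ ultrafilters have a common upper bound (Comfort and Negrepontis~\cite{CN 1972,CN 1974}), which yields a copy of the ordinal $\mf c^+$. Booth~\cite{Booth} embedded the ultrapowers of $(\omega,<)$ by nonprincipal ultrafilters over $\omega$, and thereby all linear orders of cardinality $\aleph_1$; for a recent development of this theme see Poliakov~\cite{Poliakov}. Garc\'{\i}a-Ferreira~\cite{GF} studied the Comfort preorder $\le_\Comf$, which includes $\le_\RK$, and showed that a weak $P$-point lies below the same ultrafilters in both preorders. The Rudin--Blass preorder $\le_\RB$, which is included in $\le_\RK$, was investigated by Laflamme and Zhu~\cite{Laflamme Zhu}.

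Additional axioms give larger classes of embeddable orders. Blass embedded $(\mathscr P(\omega),\subseteq)$ under $\CH$~\cite{Blass 1970}, and he embedded $\omega_1$ and the real line in the $P$-points under Martin's axiom~\cite{Blass 1973}. Raghavan and Shelah~\cite{Raghavan Shelah} showed that Martin's axiom for $\sigma$-centered posets provides a copy of $\mathscr P(\omega)/\mathrm{fin}$ in the $P$-points, and with it a copy of each partial order of cardinality $\le\mf c$. Long chains of $P$-points were constructed by Kuzeljevi\'c and Raghavan~\cite{KR 2018} under $\CH$ and by Starosolski~\cite{Starosolski} under $\mf b=\mf c$. These results are surveyed in~\cite{KR survey}.

Without such axioms, even the case of finite partial orders was open until recently; it is Problem~61 of Hart and van Mill~\cite{Hart vanMill}. Poliakov and Saveliev~\cite{PS,PS 2026} solved it by embedding the lattices $(\mathscr P_\omega(2^{\mf c}),\subseteq)$ and $(\mathscr P_{\omega_1}(\omega_1),\subseteq)$ in $(\scc\omega,R)$ for every relation $R$ between $\le_\RK$ and $\le_\Comf$. Their theorems cover the locally finite orders of cardinality $\le2^{\mf c}$ and the locally countable orders of cardinality $\le\aleph_1$; to our knowledge, they are the strongest $\ZFC$ results of this kind so far. In~\cite[Section~6]{PS}, the lattice $(\mathscr P_{\omega_1}(2^{\mf c}),\subseteq)$ is suggested as the next case, and Saveliev conjectures that $\ZFC$ proves the embeddability of \emph{every} partially ordered set of cardinality $\le2^{\mf c}$ and local cardinality $\le\mf c$.

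We prove this conjecture (Theorem~\ref{t: embedding} and Corollary~\ref{c: criterion}), and so describe the embeddable orders completely. The result holds for the wider range of relations ${\le_\RB}\subseteq R\subseteq{\le_\Comf}$, and above any prescribed ultrafilter. We are not aware of an earlier proof of the criterion even under $\CH$.

From~\cite{PS} we take the idea of labelling the elements of the order by incomparable weak $P$-points and reading the order off from the labels that lie below a given ultrafilter. Two further ingredients are new. The first is Theorem~\ref{t: upper bounds}: any $\mf c$ ultrafilters have an upper bound below which no additional weak $P$-points appear, apart from $\mf c$ exceptional ones that are fixed once and for all. This is enough for well-founded orders. The second, used in Theorem~\ref{t: majorants}, is to represent an arbitrary order of cardinality $\le\mf c$ as a limit of its well-founded suborders along an ultrafilter over $\omega$, which is itself supplied by Theorem~\ref{t: upper bounds}.

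\section{Definitions}\label{sec: def}

We work in $\ZFC$. This section fixes the notation and states the results that we quote without proof.

\subsection*{Ultrafilters}
The space of ultrafilters over a set $I$ is denoted by $\scc I$, and points of $I$ are identified with principal ultrafilters. A map $f:I\to J$ \emph{sends} $\mf v\in\scc I$ to $\wt f(\mf v):=\{A\subseteq J:f^{-1}[A]\in\mf v\}$. We write $\forall^{\mf v}i\:\Phi(i)$ for $\{i\in I:\Phi(i)\}\in\mf v$. This quantifier commutes with the Boolean connectives. If $\mf x_i\in\scc\omega$ for $i\in I$, then
$$
\lim_{i\to\mf v}\mf x_i:=\{A\subseteq\omega:\forall^{\mf v}i\ A\in\mf x_i\}
$$
is the limit of the $\mf x_i$ along $\mf v$ in the space $\scc\omega$. It lies in the closure of $\{\mf x_i:i\in T\}$ for each $T\in\mf v$. For $f:I\to J$ and $\mf y_j\in\scc\omega$, $j\in J$, we have
\begin{equation}\label{e: change}
\lim_{i\to\mf v}\mf y_{f(i)}=\lim_{j\to\wt f(\mf v)}\mf y_j .
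\end{equation}

\subsection*{Preorders}
For ultrafilters $\mf u,\mf v$ over countable sets, $\mf u\le_\RK\mf v$ means that some map sends $\mf v$ to $\mf u$, and $\mf u\le_\RB\mf v$ means that some finite-to-one map does so. An ultrafilter over a countably infinite set is treated as a point of $\scc\omega$ by means of a bijection, whose choice affects neither relation.

A Tychonoff space is \emph{$\mf u$-compact}, where $\mf u\in\scc\omega$, if every sequence of its points has a limit along $\mf u$ in this space. We write $\mf u\le_\Comf\mf v$ if all $\mf v$-compact spaces are $\mf u$-compact. The three relations are preorders, and
$$
{\le_\RB}\subseteq{\le_\RK}\subseteq{\le_\Comf}.
$$
An \emph{embedding} of a partially ordered set $(P,\le)$ in $(\scc\omega,R)$ is an injection $e:P\to\scc\omega$ such that $p\le q$ iff $e(p)\,R\,e(q)$. By $\mathscr P_\kappa(\lambda)$ we denote the set of subsets of $\lambda$ of cardinality $<\kappa$.

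\subsection*{Sums and products}
The \emph{sum} of ultrafilters $\mf x_i\in\scc\omega$, $i<\omega$, along $\mf v\in\scc\omega$ is
$$
\textstyle\sum_{\mf v}\mf x_i:=\{A\subseteq\omega\times\omega:\forall^{\mf v}i\ \forall^{\mf x_i}n\ (i,n)\in A\}.
$$
When all $\mf x_i$ equal $\mf x$, it is the \emph{product} $\mf v\otimes\mf x$. Clearly $\mf v\le_\RK\mf v\otimes\mf x$.

Let $(\mf a_\alpha)_{\alpha\in J}$ be a family in $\scc\omega$ indexed by a linearly ordered set $(J,\prec)$. For a finite $F=\{\alpha_1\prec\dots\prec\alpha_n\}\subseteq J$, let $\mf a_F$ be the product $\mf a_{\alpha_1}\otimes\dots\otimes\mf a_{\alpha_n}$ viewed as an ultrafilter over $\omega^F$:
$$
T\in\mf a_F\quad\text{iff}\quad
\forall^{\mf a_{\alpha_1}}m_1\dots\forall^{\mf a_{\alpha_n}}m_n\ \ \{(\alpha_1,m_1),\dots,(\alpha_n,m_n)\}\in T .
$$
In particular, $\mf a_\emptyset$ is principal. Deleting vacuous quantifiers, we see that
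\begin{equation}\label{e: restriction}
\text{for $F'\subseteq F$, the map $s\mapsto s\uhr F'$ sends $\mf a_F$ to $\mf a_{F'}$.}
\end{equation}
This is the usual coherence property from the theory of iterated ultrapowers, see~\cite[Section~6.5]{Chang Keisler}.

\subsection*{Weak $P$-points}
A nonprincipal $\mf w\in\scc\omega$ is a \emph{weak $P$-point} if every countable set of nonprincipal ultrafilters having $\mf w$ in its closure contains $\mf w$. For an ultrafilter $\mf u$ over a countable set, put
$$
\W(\mf u):=\{\mf w\in\scc\omega:\mf w\text{ is a weak $P$-point and }\mf w\le_\RK\mf u\}.
$$
This set has cardinality $\le\mf c$, and it is empty if $\mf u$ is principal. We shall use \emph{Simon's theorem}~\cite{Simon}: there is a set of $2^{\mf c}$ pairwise $\le_\RK$-incomparable weak $P$-points.

\subsection*{Boolean algebras}
The regular open subsets of a space $X$ form a complete Boolean algebra $\RO(X)$. Finite meets in it are intersections, $-b$ is the interior of $X\setminus b$, and the join of a family is the interior of the closure of its union. The clopen sets form a subalgebra. \emph{Sikorski's theorem} says that a homomorphism from a subalgebra of a Boolean algebra $\mathbb A$ into a complete Boolean algebra extends to $\mathbb A$. For these facts see~\cite{Koppelberg}. We also need the \emph{Hewitt--Marczewski--Pondiczery theorem}: the product of $\mf c$ separable spaces is separable~\cite[2.3.15]{Engelking}.

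\section{Weak $P$-points below limits and sums}\label{sec: weak p-points}

The lemmas of this section are known or routine, and we include their short proofs for completeness. The first one is a part of~\cite[Theorem~1]{PS}.

\begin{lm}\label{l: limit}
Let $I$ be countable, $\mf v\in\scc I$, and $\mf x_i\in\scc\omega$ for $i\in I$. If $\mf w=\lim_{i\to\mf v}\mf x_i$ is a weak $P$-point, then $\mf w\le_\RK\mf v$ or $\mf w=\mf x_i$ for some $i\in I$.
\end{lm}

\begin{proof}
Let $T:=\{i\in I:\mf x_i\in\omega\}$. If $T\in\mf v$, then any map $I\to\omega$ that agrees with $i\mapsto\mf x_i$ on $T$ sends $\mf v$ to $\mf w$. Otherwise $\mf w$ is in the closure of the countable set $\{\mf x_i:i\in I\setminus T\}$ of nonprincipal ultrafilters, and so belongs to this set.
\end{proof}

The next fact is due to Garc\'{\i}a-Ferreira~\cite[Theorem~2.10]{GF}.

\begin{lm}\label{l: Comfort}
If $\mf w$ is a weak $P$-point and $\mf w\le_\Comf\mf u$, then $\mf w\in\W(\mf u)$.
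\end{lm}

\begin{proof}
If $\mf w\not\le_\RK\mf u$, then the space $\scc\omega\setminus\{\mf w\}$ is $\mf u$-compact by Lemma~\ref{l: limit}. It is not $\mf w$-compact, because $\lim_{n\to\mf w}n=\mf w$.
\end{proof}

\begin{lm}\label{l: sums}
Let $\mf v,\mf a$, and $\mf x_i,\mf y_i$, $i<\omega$, be in $\scc\omega$.
\begin{enumerate}
\item[(i)] If $\mf a\le_\RK\mf x_i$ for all $i$, then $\mf a\le_\RK\sum_{\mf v}\mf x_i$.
\item[(ii)] If $\forall^{\mf v}i\ \mf y_i\le_\RK\mf x_i$, then $\sum_{\mf v}\mf y_i\le_\RK\sum_{\mf v}\mf x_i$.
\item[(iii)] $\W(\sum_{\mf v}\mf x_i)\subseteq\W(\mf v)\cup\bigcup_{i<\omega}\W(\mf x_i)$.
\item[(iv)] $\W(\mf a_F)\subseteq\bigcup_{\alpha\in F}\W(\mf a_\alpha)$ for every finite product $\mf a_F$.
\end{enumerate}
\end{lm}

\begin{proof}
(i). If $f_i$ sends $\mf x_i$ to $\mf a$, then $(i,n)\mapsto f_i(n)$ sends the sum to $\mf a$.

(ii). Choose $f_i$ sending $\mf x_i$ to $\mf y_i$ whenever this is possible, and arbitrarily otherwise. The map $(i,n)\mapsto(i,f_i(n))$ is as required.

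(iii). Suppose that $h:\omega\times\omega\to\omega$ sends the sum to a weak $P$-point $\mf w$, and put $h_i(n):=h(i,n)$. Then $\mf w=\lim_{i\to\mf v}\wt{h_i}(\mf x_i)$, and Lemma~\ref{l: limit} applies.

(iv). This follows from (iii) by induction on $|F|$; it is also contained in~\cite[Theorem~2]{PS}.
\end{proof}

The last lemma converts Rudin--Keisler reductions into finite-to-one ones.

\begin{lm}\label{l: RB}
Let $\mf u,\mf v,\mf z\in\scc\omega$ with $\mf z$ nonprincipal. Then $\mf z\le_\RB\mf v\otimes\mf z$. If $\mf u\le_\RK\mf v$, then $\mf u\otimes\mf z\le_\RB\mf v\otimes\mf z$.
\end{lm}

\begin{proof}
The set $\Delta:=\{(m,n):m\le n\}$ belongs to $\mf v\otimes\mf z$. On $\Delta$, the finite-to-one map $\max$ agrees with the second projection, which gives the first claim. If $f$ sends $\mf v$ to $\mf u$, define $g(m,n):=(f(m),n)$ on $\Delta$ and $g(m,n):=(m,n)$ outside $\Delta$. Then $g$ sends $\mf v\otimes\mf z$ to $\mf u\otimes\mf z$, and each point $(k,n)$ has at most $n+2$ preimages under $g$.
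\end{proof}

\section{Upper bounds of $\mf c$ ultrafilters}\label{sec: first main thm}

The classical way to bound $\mf c$ ultrafilters (see~\cite{CN 1972,CN 1974}) amounts to taking a countable dense set $D\subseteq\omega^{\mf c}$ and an ultrafilter over $D$ whose coordinate projections are the given ones. In this section we choose such an ultrafilter so that the weak $P$-points below it remain under control.

Fix a set $\Lambda$ of cardinality $\mf c$. Let $X:=\omega^\Lambda$ carry the product topology, with $\omega$ discrete, let $D$ be a countable dense subset of $X$, and put $\mathbb B:=\RO(X)$. Let $\Fn$ be the set of finite partial functions from $\Lambda$ to $\omega$; thus $|\Fn|=\mf c$. The clopen sets $[s]:=\{x\in X:s\subseteq x\}$, $s\in\Fn$, form a base of $X$.

We start with a standard application of Sikorski's theorem, the one used to embed the absolute of a separable compact space in $\scc\omega$.

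\begin{lm}\label{l: phi}
There is a homomorphism $\varphi:\mathscr P(D)\to\mathbb B$ such that $\varphi(C\cap D)=C$ for every clopen $C\subseteq X$.
\end{lm}

\begin{proof}
As $D$ is dense, $C\mapsto C\cap D$ is an isomorphism of the algebra of clopen sets onto a subalgebra of $\mathscr P(D)$. Extend its inverse to $\mathscr P(D)$ by Sikorski's theorem.
\end{proof}

\begin{lm}\label{l: support}
There are ultrafilters $\mathcal G_s$, $s\in\Fn$, of the algebra $\mathbb B$ with the following properties:
\begin{enumerate}
\item[(i)] $[s]\in\mathcal G_s$ for all $s\in\Fn$;
\item[(ii)] for every sequence $(b_n)_{n<\omega}$ in $\mathbb B$ there is a countable $S\subseteq\Lambda$ such that, for all $A\subseteq\omega$ and $s\in\Fn$,
$$
\bigvee_{n\in A}b_n\in\mathcal G_s\quad\text{iff}\quad\bigvee_{n\in A}b_n\in\mathcal G_{s\uhr S}.
$$
\end{enumerate}
\end{lm}

\begin{proof}
For $s\in\Fn$, let $T_s:X\to X$ overwrite the coordinates in $\dom s$ by $s$, that is,
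$$
T_s(x):=s\cup x\uhr(\Lambda\setminus\dom s).
$$
This map is continuous and open, so taking preimages under it commutes with closure and interior. Therefore $\tau_s(b):=T_s^{-1}[b]$ defines an endomorphism of $\mathbb B$ that preserves all joins. Take any ultrafilter $\mathcal G$ of $\mathbb B$ and put
$$
\mathcal G_s:=\{b\in\mathbb B:\tau_s(b)\in\mathcal G\}.
$$
Since $\tau_s([s])=X$, we have (i).

For (ii), choose for each $n$ a maximal disjoint family of basic sets $[t]$ included in $b_n$. Its join is $b_n$, and it is countable because $X$ is separable. Let $S$ be the union of the domains of all $t$ occurring in these families. For any $s$ and $x$, the points $T_s(x)$ and $T_{s\uhr S}(x)$ agree on $S$. Hence $\tau_s([t])=\tau_{s\uhr S}([t])$ for each of the chosen $t$. Both endomorphisms preserve joins, so they also agree on every element $\bigvee_{n\in A}b_n$.
\end{proof}

The essential point in the following theorem is that the set $E$ does not depend on the family to be bounded.

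\begin{thm}[The First Main Theorem]\label{t: upper bounds}
There is a set $E\subseteq\scc\omega$ of cardinality $\le\mf c$ with the following property. For every linearly ordered set $(J,\prec)$ with $|J|\le\mf c$ and every family $(\mf a_\alpha)_{\alpha\in J}$ in $\scc\omega$, there are $\mf u\in\scc\omega$ and maps $g_\alpha:\omega\to\omega$, $\alpha\in J$, such that
\begin{enumerate}
\item[(i)] for every finite $F\subseteq J$, the map $n\mapsto(g_\alpha(n))_{\alpha\in F}$ sends $\mf u$ to $\mf a_F$; in particular, $\mf a_\alpha\le_\RK\mf u$ for all $\alpha\in J$;
\item[(ii)] $\W(\mf u)\subseteq E\cup\bigcup_{\alpha\in J}\W(\mf a_\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\varphi$ and $(\mathcal G_s)_{s\in\Fn}$ as in Lemmas~\ref{l: phi} and~\ref{l: support}. For each $d\in D$, fix an ultrafilter $\mathcal H_d$ of $\mathbb B$ that contains all regular open neighborhoods of $d$. Finally, fix an ultrafilter $\mf f$ over the set $[\Lambda]^{<\omega}$ of finite subsets of $\Lambda$ such that $\forall^{\mf f}F\ F_0\subseteq F$ for each finite $F_0\subseteq\Lambda$.

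\smallskip
\emph{Definition of $E$.}
Consider a map $h:D\to\omega$. It induces the homomorphism
$$
\psi_h:\mathscr P(\omega)\to\mathbb B,\qquad\psi_h(A):=\varphi(h^{-1}[A]).
$$
The elements $\psi_h(\{n\})$ are pairwise disjoint. Put
$$
r_h:=-\bigvee_{n<\omega}\psi_h(\{n\}),\qquad
b_{h,0}:=\psi_h(\{0\})\vee r_h,\qquad
b_{h,n}:=\psi_h(\{n\})\ \ (n>0).
$$
The $b_{h,n}$ are pairwise disjoint and their join is $X$, so
$$
\theta_h(A):=\bigvee_{n\in A}b_{h,n}
$$
defines another homomorphism $\mathscr P(\omega)\to\mathbb B$. The meet of $\psi_h(\{n\})$ with either of $\psi_h(A)$, $\theta_h(A)$ equals $\psi_h(\{n\})$ if $n\in A$ and is empty otherwise. Taking the join over $n$, we obtain
\begin{equation}\label{e: agree}
\psi_h(A)\wedge-r_h=\theta_h(A)\wedge-r_h\qquad\text{for all }A\subseteq\omega.
\end{equation}
For $d\in D$ and $s\in\Fn$, define ultrafilters over $\omega$ by
$$
\mf y_{h,d}:=\{A:\psi_h(A)\in\mathcal H_d\},\qquad
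\mf x_{h,s}:=\{A:\theta_h(A)\in\mathcal G_s\}.
$$
Applying Lemma~\ref{l: support}(ii) to $(b_{h,n})_{n<\omega}$, choose a countable $S_h\subseteq\Lambda$ such that
\begin{equation}\label{e: support}
\mf x_{h,s}=\mf x_{h,s\uhr S_h}\qquad\text{for all }s\in\Fn.
\end{equation}
Let $\mf f_h$ be the image of $\mf f$ under $F\mapsto F\cap S_h$. It is an ultrafilter over the countable set $[S_h]^{<\omega}$. Now put
$$
E:=\bigcup_{h:D\to\omega}\Bigl(\{\mf y_{h,d}:d\in D\}\cup\{\mf x_{h,s}:s\in\Fn\}\cup\W(\mf f_h)\Bigr).
$$
There are $\mf c$ maps $h$, and each contributes at most $\mf c$ points. So $|E|\le\mf c$.

\smallskip
\emph{Definition of $\mf u$.}
Let $(J,\prec)$ and $(\mf a_\alpha)_{\alpha\in J}$ be given. We may assume that $J\subseteq\Lambda$. Extending $\prec$ to a linear order on $\Lambda$ and letting $\mf a_\alpha$ be principal for $\alpha\notin J$, we may even assume that $J=\Lambda$. The set
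$$
\mathcal U:=\{b\in\mathbb B:\forall^{\mf f}F\ \forall^{\mf a_F}s\ \ b\in\mathcal G_s\},
$$
where $s$ ranges over $\omega^F$, is an ultrafilter of $\mathbb B$. Put
$$
\mf u:=\{Y\subseteq D:\varphi(Y)\in\mathcal U\},\qquad g_\alpha(d):=d(\alpha)\quad(d\in D).
$$
Then $\mf u$ is an ultrafilter over the countably infinite set $D$, which we identify with $\omega$.

\smallskip
\emph{Proof of} (i).
Let $F_0\subseteq\Lambda$ be finite and $T\subseteq\omega^{F_0}$, and consider the clopen set $C:=\{x\in X:x\uhr F_0\in T\}$. If $F\supseteq F_0$ and $s\in\omega^F$, then $[s]$ is included in $C$ when $s\uhr F_0\in T$ and is disjoint from $C$ otherwise. By Lemma~\ref{l: support}(i), $C\in\mathcal G_s$ iff $s\uhr F_0\in T$. In view of~\eqref{e: restriction}, for every finite $F\supseteq F_0$ we have
$$
\forall^{\mf a_F}s\ \ C\in\mathcal G_s\quad\text{iff}\quad T\in\mf a_{F_0}.
$$
By the choice of $\mf f$, it follows that $C\in\mathcal U$ iff $T\in\mf a_{F_0}$. As $\varphi(C\cap D)=C$, this means that $d\mapsto d\uhr F_0$ sends $\mf u$ to $\mf a_{F_0}$.

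\smallskip
\emph{Proof of} (ii).
Let $\mf w$ be a weak $P$-point and let $h:D\to\omega$ send $\mf u$ to $\mf w$. Thus
$$
\mf w=\{A\subseteq\omega:\psi_h(A)\in\mathcal U\}.
$$

Suppose first that $r_h\in\mathcal U$. If $d\in D\cap r_h$, then $r_h\in\mathcal H_d$, so no $\psi_h(\{n\})$ is in $\mathcal H_d$, and $\mf y_{h,d}$ is nonprincipal. For each $A\in\mf w$, the open set $\psi_h(A)\cap r_h$ belongs to $\mathcal U$ and is therefore nonempty. It contains some $d\in D$, and then $A\in\mf y_{h,d}$. We have shown that $\mf w$ lies in the closure of the countable set $\{\mf y_{h,d}:d\in D\cap r_h\}$ of nonprincipal ultrafilters. Being a weak $P$-point, $\mf w$ belongs to this set, and so $\mf w\in E$.

Suppose now that $-r_h\in\mathcal U$. By~\eqref{e: agree}, $\mf w=\{A:\theta_h(A)\in\mathcal U\}$. By the definition of $\mathcal U$, this says that
$$
\mf w=\lim_{F\to\mf f}\mf t_F,\qquad\text{where}\quad\mf t_F:=\lim_{s\to\mf a_F}\mf x_{h,s}.
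$$
From \eqref{e: support}, \eqref{e: restriction}, and~\eqref{e: change} we get
$$
\mf t_F=\lim_{s\to\mf a_F}\mf x_{h,s\uhr(F\cap S_h)}=\lim_{s\to\mf a_{F\cap S_h}}\mf x_{h,s}=\mf t_{F\cap S_h}.
$$
Using~\eqref{e: change} once more, we see that $\mf w=\lim_{F\to\mf f_h}\mf t_F$, and this limit is taken over a countable set. By Lemma~\ref{l: limit}, either $\mf w\in\W(\mf f_h)\subseteq E$, or $\mf w=\mf t_F$ for some finite $F$. In the latter case, apply Lemma~\ref{l: limit} to the limit defining $\mf t_F$, whose index set $\omega^F$ is also countable. Either $\mf w=\mf x_{h,s}\in E$ for some $s$, or $\mf w\in\W(\mf a_F)$. In this last case, Lemma~\ref{l: sums}(iv) gives $\mf w\in\W(\mf a_\alpha)$ for some $\alpha\in F$.
\end{proof}

\begin{cor}\label{c: traces}
There is a set $M$ of $2^{\mf c}$ weak $P$-points such that for every $Y\subseteq M$ with $|Y|\le\mf c$ there is $\mf u\in\scc\omega$ satisfying
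$$
\{\mf w\in M:\mf w\le_\RK\mf u\}=\{\mf w\in M:\mf w\le_\Comf\mf u\}=Y.
$$
\end{cor}

\begin{proof}
Obtain $M$ by removing the points of $E$ from the antichain given by Simon's theorem. Apply Theorem~\ref{t: upper bounds} to $Y$, and use Lemma~\ref{l: Comfort}.
\end{proof}

\section{Embedding of orders of local cardinality $\le\mf c$}\label{sec: second main thm}

Throughout this section, $E$ is the set from Theorem~\ref{t: upper bounds}, $\mf z$ is an arbitrary but fixed nonprincipal ultrafilter over $\omega$, and
$$
N:=E\cup\W(\mf z).
$$
Thus $|N|\le\mf c$. Let $(P,\le)$ be a partially ordered set and $(\mf a_p)_{p\in P}$ a family in $\scc\omega$. We call a family $(\mf u_p)_{p\in P}$ in $\scc\omega$ a \emph{tight majorant} of $(\mf a_p)_{p\in P}$ if, for every $q\in P$,
\begin{enumerate}
\item[(a)] $\mf a_q\le_\RK\mf u_q$;
\item[(b)] $\mf u_p\le_\RK\mf u_q$ for all $p\le q$;
\item[(c)] $\W(\mf u_q)\subseteq N\cup\bigcup_{p\le q}\W(\mf a_p)$.
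\end{enumerate}

If $P$ is well-founded and has local cardinality $\le\mf c$, a tight majorant is obtained from Theorem~\ref{t: upper bounds} by recursion on $P$. In general there is no such recursion, and the next lemma provides a substitute: a rank function with values in an ultrapower of $\omega$. Its existence alone would be a matter of compactness, but we also need control of the ultrafilter.

\begin{lm}\label{l: ranks}
For every partially ordered set $Q$ with $|Q|\le\mf c$ there are $\mf v\in\scc\omega$ and maps $k_q:\omega\to\omega$, $q\in Q$, such that $\W(\mf v)\subseteq N$ and
$$
p<q\quad\text{implies}\quad\forall^{\mf v}i\ \ k_p(i)<k_q(i).
$$
\end{lm}

\begin{proof}
Extend the order of $Q$ to a linear order $\prec$, and apply Theorem~\ref{t: upper bounds} to $(Q,\prec)$ and the constant family with value $\mf z$. Denote the resulting ultrafilter by $\mf v$ and the resulting maps by $k_q$. Then $\W(\mf v)\subseteq E\cup\W(\mf z)=N$. If $p<q$, the map $i\mapsto(k_p(i),k_q(i))$ sends $\mf v$ to $\mf z\otimes\mf z$. Since $\mf z$ is nonprincipal, $\mf z\otimes\mf z$ contains the set $\{(m,n):m<n\}$.
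\end{proof}

We now carry out the recursion separately for each $i<\omega$ and take sums along $\mf v$. Passing to sums in order to embed a limit of orders goes back to Booth~\cite{Booth}.

\begin{lm}\label{l: small}
If $Q$ is a partially ordered set with $|Q|\le\mf c$, then every family $(\mf a_q)_{q\in Q}$ in $\scc\omega$ has a tight majorant.
\end{lm}

\begin{proof}
Take $\mf v$ and $k_q$ from Lemma~\ref{l: ranks}. For $i<\omega$, write
$$
p<_iq\quad\text{iff}\quad p<q\ \text{ and }\ k_p(i)<k_q(i).
$$
Fix $i$. We define $\mf t_{q,i}\in\scc\omega$, $q\in Q$, by recursion on the natural number $k_q(i)$. The family consisting of $\mf a_q$ and all $\mf t_{p,i}$ with $p<_iq$ has at most $\mf c$ members. Order its index set linearly in any way, and let $\mf t_{q,i}$ be the upper bound provided by Theorem~\ref{t: upper bounds}. Then
\begin{gather}
\mf a_q\le_\RK\mf t_{q,i},\qquad\mf t_{p,i}\le_\RK\mf t_{q,i}\ \text{ whenever }p<_iq,\label{e: above}\\
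\W(\mf t_{q,i})\subseteq E\cup\W(\mf a_q)\cup\bigcup_{p<_iq}\W(\mf t_{p,i}).\notag
\end{gather}
As $p<_iq$ implies $p<q$, induction on $k_q(i)$ yields
\begin{equation}\label{e: below}
\W(\mf t_{q,i})\subseteq E\cup\bigcup_{p\le q}\W(\mf a_p).
\end{equation}

Put $\mf u_q:=\sum_{\mf v}\mf t_{q,i}$. Condition (a) follows from~\eqref{e: above} and Lemma~\ref{l: sums}(i). If $p<q$, then $\forall^{\mf v}i\ p<_iq$, so (b) follows from~\eqref{e: above} and Lemma~\ref{l: sums}(ii). Finally, (c) follows from~\eqref{e: below}, the inclusion $\W(\mf v)\subseteq N$, and Lemma~\ref{l: sums}(iii).
\end{proof}

The ultrafilter $\mf v$ in this proof depends on $Q$, but the set $N$ does not. Hence the lemma can be applied any number of times without enlarging the set of exceptions.

\begin{thm}\label{t: majorants}
If $P$ is a partially ordered set of local cardinality $\le\mf c$, then every family $(\mf a_p)_{p\in P}$ in $\scc\omega$ has a tight majorant.
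\end{thm}

\begin{proof}
Enumerate $P$ as $\{p_\xi:\xi<\lambda\}$. Put $Q_\xi:=\{p\in P:p\le p_\xi\}$ for $\xi<\lambda$, and $P_\xi:=\bigcup_{\eta<\xi}Q_\eta$ for $\xi\le\lambda$. These sets are downward closed, $|Q_\xi|\le\mf c$, and $P_\lambda=P$. By recursion on $\xi$ we define $\mf u_p$ for $p\in P_\xi$ so that (a)--(c) hold for all $q\in P_\xi$. Values once defined are never changed. The conditions for $q$ involve only elements $p\le q$, so there is nothing to do at limit stages.

Assume that $\mf u_p$ has been defined for $p\in P_\xi$. For $p\in Q_\xi$ let
$$
\mf a'_p:=
\begin{cases}
\mf u_p&\text{if }p\in P_\xi,\\
\mf a_p&\text{otherwise.}
\end{cases}
$$
By Lemma~\ref{l: small}, the family $(\mf a'_p)_{p\in Q_\xi}$ has a tight majorant $(\mf u'_p)_{p\in Q_\xi}$. Put $\mf u_q:=\mf u'_q$ for $q\in Q_\xi\setminus P_\xi$. We check the three conditions for such a $q$.

(a). We have $\mf a_q=\mf a'_q\le_\RK\mf u'_q=\mf u_q$.

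(b). Let $p\le q$, so that $p\in Q_\xi$. If $p\notin P_\xi$, then $\mf u_p=\mf u'_p$. If $p\in P_\xi$, then $\mf u_p=\mf a'_p\le_\RK\mf u'_p$. In both cases $\mf u_p\le_\RK\mf u'_p\le_\RK\mf u'_q=\mf u_q$.

(c). We have $\W(\mf u_q)\subseteq N\cup\bigcup_{p\le q}\W(\mf a'_p)$. Let $p\le q$. If $p\notin P_\xi$, then $\W(\mf a'_p)=\W(\mf a_p)$. If $p\in P_\xi$, then the induction hypothesis gives
$$
\W(\mf a'_p)=\W(\mf u_p)\subseteq N\cup\bigcup_{r\le p}\W(\mf a_r)\subseteq N\cup\bigcup_{r\le q}\W(\mf a_r).
$$
This proves (c) and completes the recursion.
\end{proof}

It remains to apply Theorem~\ref{t: majorants} to incomparable weak $P$-points.

\begin{thm}[The Second Main Theorem]\label{t: embedding}
Let $(P,\le)$ be a partially ordered set of cardinality $\le2^{\mf c}$ and local cardinality $\le\mf c$, and let $\mf z\in\scc\omega\setminus\omega$. There is a map $e:P\to\scc\omega\setminus\omega$ such that, for all $p,q\in P$,
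\begin{enumerate}
\item[(i)] $p\le q$ implies $e(p)\le_\RB e(q)$;
\item[(ii)] $e(p)\le_\Comf e(q)$ implies $p\le q$;
\item[(iii)] $\mf z\le_\RB e(p)$.
\end{enumerate}
In particular, $e$ embeds $(P,\le)$ in $(\scc\omega,R)$ for all relations $R$ with ${\le_\RB}\subseteq R\subseteq{\le_\Comf}$ simultaneously.
\end{thm}

\begin{proof}
Since $|N|\le\mf c<2^{\mf c}$, Simon's theorem allows us to choose weak $P$-points $\mf w_p\notin N$, $p\in P$, such that $\mf w_p\le_\RK\mf w_r$ only if $p=r$. By Theorem~\ref{t: majorants}, the family $(\mf w_p)_{p\in P}$ has a tight majorant $(\mf u_p)_{p\in P}$. Define
$$
e(p):=\mf u_p\otimes\mf z.
$$
This ultrafilter is nonprincipal because $\mf z$ is. Statements (i) and (iii) follow from condition (b) and Lemma~\ref{l: RB}.

To prove (ii), assume $e(p)\le_\Comf e(q)$. We have $\mf w_p\le_\RK\mf u_p\le_\RK e(p)$, whence $\mf w_p\le_\Comf e(q)$. By Lemma~\ref{l: Comfort}, Lemma~\ref{l: sums}(iii), and condition (c),
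$$
\mf w_p\in\W(e(q))\subseteq\W(\mf u_q)\cup\W(\mf z)\subseteq N\cup\bigcup_{r\le q}\W(\mf w_r).
$$
As $\mf w_p\notin N$, there is $r\le q$ with $\mf w_p\le_\RK\mf w_r$. Then $p=r$, and so $p\le q$.

Finally, (ii) and the antisymmetry of $\le$ show that $e$ is injective.
\end{proof}

We obtain the conjectured criterion. Its easy half was noted in~\cite{PS}.

\begin{cor}\label{c: criterion}
Let ${\le_\RB}\subseteq R\subseteq{\le_\Comf}$. A partially ordered set is embeddable in $(\scc\omega,R)$ if and only if it has cardinality $\le2^{\mf c}$ and local cardinality $\le\mf c$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{t: embedding}. For necessity, since $|\scc\omega|=2^{\mf c}$, it is enough to see that each $\mf v\in\scc\omega$ has at most $\mf c$ predecessors under $\le_\Comf$. Let $Y$ be the smallest subset of $\scc\omega$ that includes $\omega$ and is closed under limits of sequences along $\mf v$. It is reached from $\omega$ in $\omega_1$ steps, and $\mf c^{\aleph_0}=\mf c$, so $|Y|\le\mf c$. The space $Y$ is $\mf v$-compact. If $\mf u\le_\Comf\mf v$, then it is $\mf u$-compact as well, and $\mf u=\lim_{n\to\mf u}n\in Y$.
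\end{proof}

For example, all partial orders of cardinality $\le\mf c$ are embeddable, among them $\mathscr P(\omega)/\mathrm{fin}$. The criterion also applies to the relations $R_\alpha$, $\alpha>0$, of~\cite{PS 2025}, since they lie between $\le_\RK$ and $\le_\Comf$. For lattices of the kind considered in~\cite{PS} it takes the following form.

\begin{cor}\label{c: lattices}
Let ${\le_\RB}\subseteq R\subseteq{\le_\Comf}$, and let $\kappa,\lambda$ be infinite cardinals with $\kappa\le\lambda^+$. The lattice $(\mathscr P_\kappa(\lambda),\subseteq)$ is embeddable in $(\scc\omega,R)$ if and only if $\lambda\le2^{\mf c}$ and $2^\mu\le\mf c$ for all cardinals $\mu<\kappa$. In particular, $(\mathscr P_{\omega_1}(2^{\mf c}),\subseteq)$ is embeddable.
\end{cor}

\begin{proof}
The lattice has at least $\lambda$ elements, and its lower cones have the cardinalities $2^\mu$, $\mu<\kappa$. If the stated conditions hold, then $\kappa\le\mf c$, so the lattice has at most $(2^{\mf c})^{\mf c}=2^{\mf c}$ elements. Now apply Corollary~\ref{c: criterion}.
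\end{proof}

\begin{cor}\label{c: mutual}
Each of the three partial orders obtained from $\le_\RB$, $\le_\RK$, and $\le_\Comf$ by identifying equivalent ultrafilters is embeddable in each of the three, and moreover above any given nonprincipal ultrafilter.
\end{cor}

\begin{proof}
By the proof of Corollary~\ref{c: criterion}, all three orders satisfy the hypotheses of Theorem~\ref{t: embedding}.
\end{proof}

\section{Concluding remarks}\label{sec: conclusion}

Corollary~\ref{c: criterion} leaves no room for enlarging the class of embeddable orders. Nor can $\le_\RB$ be replaced in it by the Rudin--Frol\'{\i}k preorder, in which the predecessors of any ultrafilter are pairwise comparable (see~\cite{vanMill}).

Two related problems are not settled by our argument. The first is to find the embedded copy inside a special class of ultrafilters. The values of our map $e$ are products of two nonprincipal ultrafilters, so they are never weak $P$-points. We do not know whether $\ZFC$ proves Corollary~\ref{c: criterion} for the Rudin--Keisler order restricted to weak $P$-points. For $P$-points an additional axiom is needed, and the corresponding problem is discussed in~\cite{KR survey}.

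The second problem concerns ultrafilters over an uncountable cardinal $\kappa$, where the natural bounds are $2^{2^\kappa}$ for the cardinality and $2^\kappa$ for the local cardinality. Our proof depends on weak $P$-points, whose direct analogues may be missing there. Indeed, assume $\CH$ and choose one nonprincipal ultrafilter concentrated on each countably infinite subset of $\omega_1$. The resulting set has cardinality $\aleph_1$, and its closure contains every uniform ultrafilter over $\omega_1$. An extension to all $\kappa$ would therefore seem to require a different way of labelling the elements of the order.

\end{document}
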